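\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rems}{\noindent\textsl{REMARKS:}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\rn}{\bR^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\haus}{\mathcal{H}^{n-1}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{abstract}
We determine the eigenvalue asymptotics of Weyl transforms whose symbol
jumps along the boundary of a bounded set in $\bR^{2d}$. The results cover
piecewise $C^2$ domains, arbitrary convex bodies, and polytopes in every
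dimension. The proof rests on almost diagonalization by time-frequency
shifts, and the constants in the formulas are $L^p$-norms on noncommutative
tori.
\end{abstract}

\title[Weyl Transforms with Discontinuous Symbols]{Eigenvalue Asymptotics of
Weyl Transforms with Discontinuous Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1988 Flandrin~\cite{Fl} proposed to measure the concentration of a signal
on a region $\Omega$ of the time-frequency plane by integrating its Wigner
distribution over $\Omega$. The critical values of this quadratic form are
the eigenvalues of the Weyl transform of the indicator function
$\one_\Omega$. We refer to~\cite{Le} for a survey of these operators.

More generally, let $\Omega\subseteq\bR^{2d}$ be bounded, let $\phi$ be smooth
and real-valued, and put $\sigma=\phi\one_\Omega$. Then
$$
\sigma^wf(x)=\iint\sigma\Big(\frac{x+y}{2},\xi\Big)e^{2\pi i(x-y)\cdot\xi}
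f(y)\,dy\,d\xi
$$
is a self-adjoint Hilbert--Schmidt operator on $L^2(\bR^d)$. We write
$\lambda_1^\pm\geq\lambda_2^\pm\geq\dots$ for the positive eigenvalues of
$\pm\sigma^w$. The jump of $\sigma$ makes them decay slowly, and the problem
is to find their asymptotics. For $d=1$ the following is known.

(a) For the indicator function of a disc or an annulus the eigenvalues are
explicit integrals of Laguerre functions~\cite{Fl,RT}.

(b) Under a mild assumption on the boundary, Ramanathan and
Topiwala~\cite{RT} proved in 1993 that $\lambda_k^\pm=O(k^{-3/4})$. The explicit
examples show that the exponent cannot be improved in general. Related upper
bounds were derived with Gabor frames in~\cite{HRT}.

(c) In 2025 Derkach and Sobolev~\cite{DS} proved that
$\lambda^\pm_k=O(k^{-1}\log k)$ for polygons, and they found an asymptotic
formula when $\Omega$ is a sector and $\phi$ has compact support.

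In any dimension, a compactly supported symbol yields an operator in the
$q$-th Schatten class exactly when $\hat\sigma\in L^q$~\cite{To}. This
determines a critical exponent, but no asymptotics. To our knowledge the
problem has remained open for all curved boundaries outside the explicitly
diagonalizable cases, and for the indicator function of every polygon, even
of a triangle.

The difficulty can be located precisely. Up to a reflection and a linear
change of variables, $\sigma^w$ is the Weyl transform of $\hat\sigma$, which is
called the dual symbol in~\cite{DS}. For a sector a single point of the
boundary dominates $\hat\sigma$. In general several points contribute at the
same frequency. Then $\hat\sigma$ oscillates on the scale of one Planck cell,
the symbolic calculus gains nothing, and the contributions of different
points do not commute.

Sj\"ostrand's class is another setting without a gain in the calculus.
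Gr\"ochenig~\cite{Gr} treated it by observing that the matrix of a Weyl
transform with respect to time-frequency shifts of a window is the short-time
Fourier transform of the symbol. With the notation of Section~2,
\begin{equation}\label{key}
|\langle\sigma^w\vf_z,\vf_{z'}\rangle|
=\Big|V_\Phi\sigma\Big(\frac{z+z'}{2},j(z'-z)\Big)\Big|\,.
\end{equation}
He then replaced the symbolic calculus by computations with matrices that
have a summable envelope. We apply this idea to the eigenvalue problem. For a
compactly supported symbol, \eqref{key} shows that the matrix is concentrated
near $z'=-z$, and that a distant column depends only on the values of
$\hat\sigma$ near one frequency. At that frequency $\sigma$ can be replaced by
finitely many Dirac masses. Their Weyl transform is a reflection followed by a
linear combination of time-frequency shifts. The envelope estimate allows us
to make the same replacement inside functions of $\sigma^w$.

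This leads to a solution of the problem for the following classes of sets.

First, for piecewise $C^2$ domains, and for all sets with a $C^2$-rectifiable
boundary of finite measure, we prove that
$$
\lim_{k\to\infty}k^{\frac{2d+1}{4d}}\lambda_k^\pm
$$
exists, and we compute it (Theorem~\ref{curved}). The limit is the same for
both signs. It vanishes only if the product of $\phi$ and the Gauss curvature
vanishes almost everywhere on the boundary. In particular, the bound in (b)
is attained by the indicator function of every bounded $C^2$ domain.

Second, the theorem applies to every convex body, with no assumption of
smoothness. For the indicator function of a centrally symmetric body the
limit is a universal constant times a power of the affine surface area
(Corollary~\ref{convex}).

Third, for polytopes we compute the limit of
$k(\log k)^{1-2d}\lambda_k^\pm$ (Theorem~\ref{polytope}). For example, the
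indicator function of a polygon with $m$ sides, no two of them parallel,
satisfies
\begin{equation}\label{mgon}
\lambda_k^\pm\sim\frac{m}{2\pi^3}\,\frac{\log k}{k}\,.
\end{equation}
For a parallelogram the constant is a nonconstant periodic function of the
area.

Together these results give the leading term for the indicator function of
every bounded planar domain with piecewise $C^2$ boundary, since such a
boundary either has some curvature or is polygonal.

Besides the idea of~\cite{Gr}, we use several classical ones: traces computed
with coherent states~\cite{Be}, the trace per unit volume~\cite{Sh}, the
freezing of a matrix at infinity as in the theory of limit
operators~\cite{RRS}, and the perturbation scheme of Birman and
Solomyak~\cite{BS}.

Section~2 collects the tools. In Section~3 we turn almost diagonalization into
a general theorem on the counting of eigenvalues. In Section~4 we state and
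prove the asymptotic formulas, and we point out what remains open.

\section{Tools from Phase Space Analysis}

Throughout we use the abbreviations
$$
n=2d,\qquad \alpha=\frac{n+1}{2},\qquad p=\frac n\alpha=\frac{4d}{2d+1}\,,
$$
and the normalization $\hat u(\zeta)=\int e^{-2\pi i\zeta\cdot X}\,du(X)$.

\subsection{Time-Frequency Shifts and Weyl Transforms}

The facts in this subsection can be found in~\cite{Fo}. For
$z=(x,\xi)\in\rn$ let $j(z)=(\xi,-x)$ and $[z,z']=j(z)\cdot z'$. The
time-frequency shifts $\rho(z)f(t)=e^{2\pi i\xi\cdot(t-x/2)}f(t-x)$ satisfy
$$
\rho(z)\rho(z')=e^{\pi i[z,z']}\rho(z+z')\,.
$$
Let $\vf(t)=2^{d/4}e^{-\pi|t|^2}$ and $\vf_z=\rho(z)\vf$. Then
\begin{equation}\label{gram}
\langle\vf_z,\vf_{z'}\rangle=e^{\pi i[z,z']}e^{-\pi|z-z'|^2/2}\,,
\end{equation}
and for $f\in L^2(\bR^d)$ and every trace class operator $S$ we have
\begin{equation}\label{resol}
\|f\|_2^2=\int|\langle f,\vf_z\rangle|^2\,dz,\qquad
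\tr S=\int\langle S\vf_z,\vf_z\rangle\,dz\,.
\end{equation}

Let $Rf(t)=f(-t)$. The Weyl transform of a finite complex measure $u$ on $\rn$
is the bounded operator
\begin{equation}\label{refl}
u^w=2^d\int\rho(2X)R\,du(X)\,.
\end{equation}
Its adjoint is $\bar u^w$, and
\begin{equation}\label{reflphi}
\rho(2X)R\,\vf_z=e^{-2\pi i[X,z]}\vf_{2X-z}\,.
\end{equation}
The short-time Fourier transform of $u$ with window
$\Phi(X)=2^de^{-2\pi|X|^2}$ is
$$
V_\Phi u(X,\zeta)=\int\Phi(Y-X)e^{-2\pi i\zeta\cdot Y}\,du(Y)\,.
$$

For a real, bounded, compactly supported function $u$, let $N_\pm(s,u)$ be the
number of eigenvalues of $\pm u^w$ that exceed $s>0$. By the min-max
principle,
\begin{equation}\label{fan}
N_\pm(s_1+s_2,u_1+u_2)\leq N_\pm(s_1,u_1)+N_\pm(s_2,u_2)\,.
\end{equation}

\subsection{The Trace per Unit Volume}

Let $\cA$ be the $C^*$-algebra generated by all $\rho(y)$, $y\in\rn$. By
\eqref{gram}, we have
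$\langle\rho(y)\vf_z,\vf_z\rangle=e^{2\pi i[y,z]}e^{-\pi|y|^2/2}$. Hence
$z\mapsto\langle A\vf_z,\vf_z\rangle$ is a uniform limit of trigonometric
polynomials for every $A\in\cA$. If $B_L$ denotes the ball of radius $L$ about
the origin, the mean value
\begin{equation}\label{mean}
\tau(A)=\lim_{L\to\infty}\frac1{|B_L|}\int_{B_L}
\langle A\vf_{z+y},\vf_{z+y}\rangle\,dy
\end{equation}
therefore exists uniformly in $z$ and does not depend on $z$. Since
$\tau(\rho(y))=0$ for $y\neq0$, the state $\tau$ is a trace.

For a finitely supported measure $\mu=\sum c_X\delta_X$ we define
$$
A_\mu=\sum c_X\rho(2X),\qquad
\|\mu\|_{(q)}=\tau(|A_\mu|^q)^{1/q},\qquad 1\leq q\leq2\,.
$$
This is an $L^q$-norm on the noncommutative torus generated by the $\rho(2X)$.
The Minkowski and H\"older inequalities for traces~\cite{FK} show that
$\|\cdot\|_{(q)}$ is a norm and that
\begin{equation}\label{norms}
\max_X|c_X|\leq\|\mu\|_{(q)}\leq\Big(\sum_X|c_X|^2\Big)^{1/2}
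=\|\mu\|_{\ell^2}\,.
\end{equation}
We extend it by continuity to formal sums with square-summable coefficients.
For $X\neq Y$, the unitary $\rho(2X)^*\rho(2Y)$ is uniformly distributed on the
circle with respect to $\tau$, because all its nonzero powers have trace zero.
Thus
\begin{equation}\label{two}
\|a\delta_X+b\delta_Y\|_{(q)}^q
=\frac1{2\pi}\int_0^{2\pi}\big||a|+e^{it}|b|\big|^q\,dt\,.
\end{equation}

\subsection{Admissible Sets}

A \emph{$C^2$-subgraph} is a set that has the form $H=\{X_n<\gamma(X')\}$ in
some orthonormal coordinates $X=(X',X_n)$, where $\gamma\in C^2(\bR^{n-1})$ has
compact support.

\begin{definition}
A bounded set $\Omega\subseteq\rn$ of finite perimeter is \emph{admissible} if
there are countably many $C^2$-subgraphs $H_i$ and pairwise disjoint Borel
sets $\Gamma_i\subseteq\partial H_i\cap\overline\Omega$ such that the
distributional gradient of $\one_\Omega$ is
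$D\one_\Omega=\sum_i(D\one_{H_i})|_{\Gamma_i}$.
\end{definition}

By De Giorgi's structure theorem~\cite{AFP}, this means that countably many
$C^2$ hypersurfaces cover the reduced boundary of $\Omega$ up to an
$\haus$-null set. Bounded domains with piecewise $C^2$ boundary are
admissible. So are all convex bodies, because a convex function coincides with
a $C^2$ function outside a set of arbitrarily small measure~\cite{Al}.

Put $\Gamma=\bigcup\Gamma_i$. For $X\in\Gamma_i$ let $\nu(X)$ be the outer unit
normal and $K(X)$ the Gauss curvature of $\partial H_i$. If
$\nu(X)=\pm\theta$, let $\iota(X,\theta)$ be the signature of the Hessian at $X$
of the function $Y\mapsto\theta\cdot Y$ on $\partial H_i$. Given a smooth
function $\phi$, we attach to each $\theta\in S^{n-1}$ the formal sum
\begin{equation}\label{atheta}
a_\theta=\sum_{\substack{X\in\Gamma,\ K(X)\neq0\\ \nu(X)=\pm\theta}}
(\theta\cdot\nu(X))\,e^{-\pi i\,\iota(X,\theta)/4}\,
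\frac{\phi(X)}{|K(X)|^{1/2}}\,\delta_X\,.
\end{equation}
The Jacobian of $\nu$ is $|K|$, so the area formula gives
\begin{equation}\label{area}
\int_{S^{n-1}}\|a_\theta\|_{\ell^2}^2\,d\theta
=2\int_{\Gamma\cap\{K\neq0\}}|\phi|^2\,d\haus<\infty\,.
\end{equation}
For a $C^2$-subgraph $H$ and $\chi\in C_c^\infty(\rn)$ we define
$a_\theta[\chi,H]$ by~\eqref{atheta}, with $\partial H$ and $\chi$ in place of
$\Gamma$ and $\phi$. By Sard's theorem this is a finite sum for almost every
$\theta$.

The size of the jumps of $u\in L^2(\rn)$ will be measured by
$$
\cD(u)=\limsup_{h\to0}|h|^{-1}\|u(\cdot+h)-u\|_2^2\,.
$$
Note that $\cD^{1/2}$ is a seminorm, and that $\cD$ itself is subadditive on
functions with disjoint compact supports.

\begin{lemma}\label{jump}
(i) $\displaystyle\limsup_{\omega\to\infty}\
\omega\int_{|\zeta|\geq\omega}|\hat u|^2\,d\zeta\leq C\cD(u)$.

(ii) If $\chi\in C_c^\infty(\rn)$ and $v$ has locally bounded variation with
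$-1\leq v\leq1$, then $\cD(\chi v)\leq2\int|\chi|^2\,d|Dv|$.
\end{lemma}

\begin{proof}
For $|\zeta|\geq\omega$, the average of $|e^{2\pi ih\cdot\zeta}-1|^2$ over
$|h|\leq1/\omega$ is bounded below by a positive constant. So (i) follows from
Plancherel's theorem. For (ii), the difference of $\chi v$ and its translate
by $h$ equals $\chi\cdot(v(\cdot+h)-v)$ up to an error $O(|h|)$ in $L^2$, and
$$
\int|\chi|^2|v(\cdot+h)-v|^2\leq2\int|\chi|^2|v(\cdot+h)-v|
\leq2|h|\int\sup_{|Y-X|\leq|h|}|\chi(Y)|^2\,d|Dv|(X)\,. \qedhere
$$
\end{proof}

\section{Almost Diagonalization and the Counting of Eigenvalues}

In this section all symbols and measures are supported in a fixed ball
$B\subseteq\rn$, and constants may depend on $B$ and $d$.

\subsection{The Envelope of the Matrix}

Let $M=2n+2$. The \emph{envelope} of a finite measure $u$ is
$$
\cE u(\zeta)=\int|\hat u(\zeta+y)|\,(1+|y|)^{-M}\,dy\,.
$$
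It satisfies
\begin{equation}\label{peetre}
\cE u(\zeta+y)\leq(1+|y|)^M\cE u(\zeta),\qquad
\cE\bar u(-\zeta)=\cE u(\zeta)\,.
\end{equation}

\begin{lemma}[Almost Diagonalization]\label{almost}
For every finite measure $u$ on $B$,
\begin{equation}\label{env}
|\langle u^w\vf_z,\vf_{z'}\rangle|\leq Ce^{-|z+z'|}\,\cE u(-2j(z))
\quad\text{and}\quad \|u^w\vf_z\|_2\leq C\,\cE u(-2j(z))\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $X=(z+z')/2$ and $\zeta=j(z'-z)=-2j(z)+2j(X)$. From \eqref{refl},
\eqref{reflphi} and \eqref{gram} we obtain
$$
\langle u^w\vf_z,\vf_{z'}\rangle=e^{-\pi i[z,z']}\,V_\Phi u(X,\zeta)\,,
$$
which is the identity~\eqref{key} of~\cite[Lemma~3.1]{Gr}. Choose
$\chi\in C_c^\infty$ with $\chi=1$ on $B$. Then $V_\Phi u(X,\cdot)$ is the
convolution of $\hat u$ with the Fourier transform of $\chi\,\Phi(\cdot-X)$.
The latter is bounded at $y$ by $Ce^{-|X|^2}(1+|y|)^{-M}$. Therefore
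$|V_\Phi u(X,\zeta)|\leq Ce^{-|X|^2}\cE u(\zeta)$, and \eqref{peetre} gives the
first estimate. The second follows from~\eqref{resol}.
\end{proof}

\begin{cor}\label{upper}
Let $u$ be real and bounded. Then
\begin{equation}\label{count}
N_\pm(s,u)\leq C\int\min\{1,s^{-2}(\cE u)^2\}\,d\zeta\,.
\end{equation}
If $\cD(u)<\infty$, then for every $t>0$
\begin{equation}\label{tail}
\limsup_{s\to0}\ s^{p}\int_{|\zeta|\geq ts^{-1/\alpha}}
s^{-2}(\cE u)^2\,d\zeta\leq\frac{C\cD(u)}{t}\,,
\end{equation}
and $\limsup_{s\to0}s^pN_\pm(s,u)\leq C\cD(u)^{p/2}$.
\end{cor}

\begin{proof}
With $T=u^w$ we have $N_\pm(s,u)\leq2\tr S$ for $S=T^2(s^2+T^2)^{-1}$. Since
$\langle S\vf_z,\vf_z\rangle\leq\min\{1,s^{-2}\|T\vf_z\|_2^2\}$, the bound
\eqref{count} follows from \eqref{resol} and~\eqref{env}.

Next apply the Cauchy--Schwarz inequality in the definition of $\cE u$, and
separate $|y|\leq\omega/2$ from $|y|>\omega/2$. This gives
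$$
\int_{|\zeta|\geq\omega}(\cE u)^2\leq
C\int_{|\zeta|\geq\omega/2}|\hat u|^2+C\omega^{-2}\|u\|_2^2\,.
$$
As $s^{p-2}=s^{-1/\alpha}$, Lemma~\ref{jump}(i) implies~\eqref{tail}. Finally,
\eqref{count} and \eqref{tail} bound the upper limit of $s^pN_\pm(s,u)$ by
$C(t^n+\cD(u)/t)$. We optimize in $t$ and use $n/(n+1)=p/2$.
\end{proof}

\subsection{Functions of a Weyl Transform}

The next lemma compares one diagonal entry of a function of $\sigma^w$ with
the corresponding entry for finitely many Dirac masses. Its estimate does not
involve the norm of $\sigma^w$. This matters, because we will apply it to
$s^{-1}\sigma$ with $s\to0$.

\begin{lemma}\label{local}
Let $g\in C_c^\infty(\bR)$ be supported in $(0,\infty)$, and let $\kappa>0$.
There is an increasing function $\Psi$ with $\Psi(0+)=0$ and the following
property. If $\sigma$ is real and bounded, and $\mu$ is finitely supported
with $\|\mu\|_{\ell^1}\leq\kappa$, then for all $z\in\rn$
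$$
\Big|\langle g(\pm\sigma^w)\vf_z,\vf_z\rangle
-\tfrac12\langle g(2^d|A_\mu|)\vf_{-z},\vf_{-z}\rangle\Big|
\leq\Psi\Big(\cE(\sigma-\mu)(-2j(z))+\frac1{1+|z|}\Big)\,.
$$
\end{lemma}

\begin{proof}
Write $T=\sigma^w$, $S=\mu^w$ and $\delta=\cE(\sigma-\mu)(-2j(z))$. As $\sigma$
is real, $T-S^*$ has the symbol $\overline{\sigma-\mu}$. Hence \eqref{env} and
\eqref{peetre} give
\begin{equation}\label{cols}
\|(T-S)\vf_{z+y}\|_2+\|(T-S^*)\vf_{-z+y}\|_2\leq C(1+|y|)^M\delta\,.
\end{equation}
Put $f_0=\vf_z$, and let $f_{k+1}=Sf_k$ for even $k$ and $f_{k+1}=S^*f_k$ for odd
$k$. By \eqref{refl} and \eqref{reflphi}, $f_k$ is a linear combination of
functions $\vf_{(-1)^kz+y}$ with $|y|\leq Ck$, and the moduli of the coefficients
sum to at most $(2^d\kappa)^k$. Therefore \eqref{cols} and \eqref{gram} imply
\begin{align*}
\|Tf_k-f_{k+1}\|_2&\leq C(2^d\kappa)^k(1+k)^M\delta&&\text{for all }k,\\
|\langle f_k,\vf_z\rangle|&\leq C(2^d\kappa)^k(1+k)(1+|z|)^{-1}
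&&\text{for odd }k\,.
\end{align*}
Now consider $f(t)=\sum_{k\geq0}(it)^kf_k/k!$. By the first estimate,
$\|f'(t)-iTf(t)\|_2\leq C(t)\delta$, where $C(t)$ is continuous and depends only
on $t$, $\kappa$, $B$ and $d$. Integrating the derivative of $e^{-itT}f(t)$, we
get $\|e^{itT}\vf_z-f(t)\|_2\leq C(t)\delta$ with a new such function $C(t)$.

The terms of $f(t)$ with even $k$ sum to $\cos(t|S|)\vf_z$. The terms with odd
$k$ are controlled by the second estimate. Thus
$$
\big|\langle e^{itT}\vf_z,\vf_z\rangle-\langle\cos(t|S|)\vf_z,\vf_z\rangle\big|
\leq\min\big\{2,\,C(t)\big(\delta+(1+|z|)^{-1}\big)\big\}\,.
$$
Write $g(\pm x)=\int\tilde g(t)e^{itx}\,dt$ with $\tilde g\in L^1$. For $x\geq0$
we have $\int\tilde g(t)\cos(tx)\,dt=g(x)/2$. We integrate the last inequality
against $\tilde g$ and note that $|S|=2^dR|A_\mu|R$ and $R\vf_z=\vf_{-z}$. The
lemma follows with $\Psi(r)=\int|\tilde g(t)|\min\{2,C(t)r\}\,dt$.
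\end{proof}

\subsection{From Fourier Transforms to Eigenvalues}

The frequencies at which $\hat\sigma$ has size $s$ fill a region whose shape
depends on the symbol. We parametrize this region as follows.

Let $U$ be a finite disjoint union of open subsets of $\rn$, exhausted by
compact sets $E_1\subseteq E_2\subseteq\dots$. Let
$V(s)=s^{-a}|\log s|^b$ with $a>0$ and $b\geq0$. Let $\Theta_s:U\to\rn$ be
smooth maps whose Jacobian has constant modulus $V(s)$, and which are
injective on each $E_q$ for small $s$. Finally, for almost every $\eta\in U$
let $\mu_\eta$ be a finitely supported measure on $B$, whose atoms and masses
depend measurably on $\eta$. We define a measure $m$ on $(0,\infty)$ by
\begin{equation}\label{m}
\int g\,dm=2^{-n-1}\int_U\tau\big(g(2^d|A_{\mu_\eta}|)\big)\,d\eta\,,
\qquad 0\leq g\in C_c(0,\infty)\,.
\end{equation}

\begin{tm}\label{transfer}
Let $\sigma$ be real and bounded, and assume the following as $s\to0$.

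(i) $|\Theta_sE_q\setminus(\Theta_sE_q+y)|=o(V(s))$ for all $q$ and all
$y\in\rn$.

(ii) $\cE(s^{-1}\sigma-\mu_\eta)(\Theta_s\eta)\to0$ in measure with respect to
$\eta\in E_q$, for all $q$.

(iii) $\displaystyle\lim_{q\to\infty}\limsup_{s\to0}\frac1{V(s)}
\int_{\rn\setminus\Theta_sE_q}\min\{1,s^{-2}(\cE\sigma)^2\}\,d\zeta=0$.

\noindent If $m(\{1\})=0$, then $N_\pm(s,\sigma)/V(s)\to m((1,\infty))$.
\end{tm}

\begin{proof}
Fix $0\leq g\in C_c^\infty(0,\infty)$. With $z=j(\zeta)/2$, that is,
$\zeta=-2j(z)$, we set
$$
G_s(\zeta)=\langle g(\pm s^{-1}\sigma^w)\vf_z,\vf_z\rangle,\qquad
G^\eta(\zeta)=\tfrac12\langle g(2^d|A_{\mu_\eta}|)\vf_{-z},\vf_{-z}\rangle\,.
$$
Both functions are bounded by $\|g\|_\infty$, and
$\tr g(\pm s^{-1}\sigma^w)=2^{-n}\int G_s\,d\zeta$ by~\eqref{resol}.

We first integrate over $\Theta_sE_q$. By (i) and bounded convergence, we have
for each fixed $L$
$$
\frac1{V(s)}\int_{\Theta_sE_q}G_s\,d\zeta
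=\int_{E_q}\frac1{|B_L|}\int_{B_L}G_s(\Theta_s\eta+y)\,dy\,d\eta+o(1)\,.
$$
Since $V(s)\to\infty$, we have $|\Theta_s\eta|\to\infty$ in measure on $E_q$. So
(ii), \eqref{peetre} and Lemma~\ref{local} show that, for each $y$,
$$
G_s(\Theta_s\eta+y)-G^\eta(\Theta_s\eta+y)\to0
$$
in measure on $\{\eta\in E_q:\|\mu_\eta\|_{\ell^1}\leq\kappa\}$. As $\kappa$ is
arbitrary, this holds in measure on $E_q$. We may therefore replace $G_s$ by
$G^\eta$ in the double integral, at the cost of another $o(1)$.

By \eqref{mean}, the average of $G^\eta$ over a ball of radius $L$ tends to
$\frac12\tau(g(2^d|A_{\mu_\eta}|))$ as $L\to\infty$, uniformly in the center of
the ball. Letting first $s\to0$ and then $L\to\infty$, we obtain by bounded
convergence
$$
\lim_{s\to0}\frac1{V(s)}\int_{\Theta_sE_q}G_s\,d\zeta
=\frac12\int_{E_q}\tau\big(g(2^d|A_{\mu_\eta}|)\big)\,d\eta\,.
$$

Since $g(x)\leq C\min\{1,x^2\}$, Lemma~\ref{almost} gives
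$0\leq G_s\leq C\min\{1,s^{-2}(\cE\sigma)^2\}$. By (iii) and monotone convergence
we can now let $q\to\infty$, and we find
$$
\lim_{s\to0}\frac1{V(s)}\sum_kg(\lambda_k^\pm/s)=\int g\,dm<\infty\,.
$$
Thus the measures $V(s)^{-1}\sum_k\delta_{\lambda_k^\pm/s}$ converge vaguely to
$m$ on $(0,\infty)$. No mass escapes to infinity. Indeed, (iii) and
\eqref{count} give $N_\pm(s,\sigma)\leq CV(s)$ for small $s$, and so
$\limsup_{s\to0}N_\pm(ts,\sigma)/V(s)\leq Ct^{-a}$ for all $t>1$. As
$m(\{1\})=0$, the assertion follows.
\end{proof}

\section{The Asymptotic Formulas}

It remains to identify the measures $\mu_\eta$. From now on $B$ is a ball
that contains $\overline\Omega$ in its interior, and $\sigma=\phi\one_\Omega$
with a real-valued $\phi\in C^\infty(\rn)$. We may assume that $\phi$ has compact
support.

\subsection{Curved Boundaries}

For smooth boundaries with nonvanishing curvature, the next lemma follows from
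the classical stationary phase expansion~\cite{He}. We need a version for
$C^2$ boundaries whose curvature may vanish, and for this reason we ask only
for convergence in measure.

\begin{lemma}\label{phase}
Let $H$ be a $C^2$-subgraph and let $\chi\in C_c^\infty(\rn)$ be complex-valued.
For $\eta=|\eta|\theta$ put
$\mu_\eta=\frac i{2\pi}|\eta|^{-\alpha}a_\theta[\chi,H]$. Then, as
$\omega\to\infty$,
$$
\omega^\alpha\,\widehat{\chi\one_H}(\omega\eta)-\widehat{\mu_\eta}(\omega\eta)
\to0
$$
in measure on bounded sets.
\end{lemma}

\begin{proof}
Let $H=\{X_n<\gamma(X')\}$ and $a(x)=\chi(x,\gamma(x))$. For $\eta_n\neq0$ put
$\psi=-\eta_n\gamma$. Let $\cF_\omega f(\eta')=\omega^{(n-1)/2}\hat f(\omega\eta')$,
which defines a unitary operator on $L^2(\bR^{n-1})$. An integration by parts
in $X_n$ gives
$$
\omega^\alpha\,\widehat{\chi\one_H}(\omega\eta)
=\frac i{2\pi\eta_n}\Big(I_\omega(\eta')
-\omega^{\alpha-1}\big((\partial_n\chi)\one_H\big)^{\wedge}(\omega\eta)\Big),
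\qquad I_\omega=\cF_\omega(ae^{2\pi i\omega\psi})\,.
$$
The second term in parentheses has $L^2(d\eta)$-norm $O(\omega^{-1/2})$. By
Fubini's theorem it suffices to study $I_\omega$ in measure for each fixed
$\eta_n\neq0$.

Take $\beta\in C_c^\infty(\bR^{n-1})$ with $\beta(0)=1$, and set
$$
I_{\omega,L}(\eta')=\omega^{\frac{n-1}2}\int
\beta\Big(\frac{\sqrt\omega}{L}\big(\nabla\psi(x)-\eta'\big)\Big)\,a(x)\,
e^{2\pi i\omega(\psi(x)-\eta'\cdot x)}\,dx\,.
$$
We insert $\beta(x)=\int\hat\beta(v)e^{2\pi iv\cdot x}\,dv$, write
$h=v/(L\sqrt\omega)$, and replace $x$ by $x-h$. The result is
$$
I_{\omega,L}=\int\hat\beta(v)\,\cF_\omega\Big(a(\cdot-h)\,
e^{2\pi i\omega(\psi(\cdot-h)+h\cdot\nabla\psi(\cdot-h))}\Big)\,dv\,.
$$
By Taylor's formula, $\psi(x-h)+h\cdot\nabla\psi(x-h)=\psi(x)+O(|h|^2)$. Since
$\omega|h|^2=|v|^2/L^2$, we conclude that
\begin{equation}\label{loc}
\limsup_{\omega\to\infty}\|I_{\omega,L}-I_\omega\|_2\leq CL^{-2}\,.
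\end{equation}

Almost every $\eta'$ is a regular value of the $C^1$ map $\nabla\psi$. Such a
value has finitely many preimages $x_l$ in $\supp a$, and the Hessians
$Q_l=\nabla^2\psi(x_l)$ are invertible. For fixed $L$, the integrand of
$I_{\omega,L}(\eta')$ is supported within distance $O(\omega^{-1/2})$ of these
points. The substitution $x=x_l+t/\sqrt\omega$ and bounded convergence give
$$
I_{\omega,L}(\eta')=\sum_la(x_l)\,e^{2\pi i\omega(\psi(x_l)-\eta'\cdot x_l)}
\int\beta(Q_lt/L)\,e^{\pi it\cdot Q_lt}\,dt+o(1)\,.
$$
The integrals on the right do not depend on $\omega$. As $L\to\infty$, they
tend to the Fresnel integrals $|\det Q_l|^{-1/2}e^{\pi i\sgn Q_l/4}$. Together
with \eqref{loc} this proves that
$$
I_\omega(\eta')-\sum_l\chi(X_l)\,|\det Q_l|^{-1/2}e^{\pi i\sgn Q_l/4}\,
e^{-2\pi i\omega\eta\cdot X_l}\to0
$$
in measure on bounded sets, where $X_l=(x_l,\gamma(x_l))$.

Finally, the equation $\nabla\psi(x_l)=\eta'$ means that $\nu(X_l)=\pm\theta$.
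At such a point $\theta\cdot\nu=\sgn\eta_n$ and $\sgn Q_l=-\iota(X_l,\theta)$.
With $r=(1+|\nabla\gamma(x_l)|^2)^{1/2}$ we also have $|\eta|=r|\eta_n|$ and
$|K|=r^{-n-1}|\det\nabla^2\gamma|$. Hence
$|\eta_n|^{-1}|\det Q_l|^{-1/2}=|\eta|^{-\alpha}|K(X_l)|^{-1/2}$, and the lemma
follows.
\end{proof}

\begin{tm}\label{curved}
Let $\Omega\subseteq\bR^{2d}$ be admissible, let $\sigma=\phi\one_\Omega$, and
let $a_\theta$ be defined by~\eqref{atheta}. Then, with $p=4d/(2d+1)$,
\begin{equation}\label{main}
\lim_{k\to\infty}k\,(\lambda_k^\pm)^p=\lim_{s\to0}s^pN_\pm(s,\sigma)
=c_d\int_{S^{2d-1}}\|a_\theta\|_{(p)}^p\,d\theta\,,\quad
c_d=\frac{(8\pi^2)^{-p/2}}{4d}\,.
\end{equation}
The limit is finite. It is zero if and only if $\phi K=0$ almost everywhere on
$\Gamma$.
\end{tm}

\begin{proof}
The last two assertions follow from \eqref{norms} and \eqref{area}. The
first equality in \eqref{main} is the usual inversion of a counting function.
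We prove the second equality in two steps.

\emph{Step 1. Finitely many subgraphs.} We first treat a finite sum
$u=\sum_i\chi_i\one_{H_i}$ with real $\chi_i\in C_c^\infty(B)$, and with
$\sum_ia_\theta[\chi_i,H_i]$ in the role of $a_\theta$. By Lemma~\ref{jump},
$\cD(u)<\infty$. We apply Theorem~\ref{transfer} with $\omega=s^{-1/\alpha}$ and
\begin{gather*}
U=\rn\setminus\{0\},\qquad E_q=\{1/q\leq|\eta|\leq q\},\qquad
\Theta_s\eta=\omega\eta,\\
V(s)=s^{-p},\qquad \mu_\eta=\frac i{2\pi}|\eta|^{-\alpha}a_\theta\,.
\end{gather*}
Condition (i) is clear. By \eqref{tail}, the upper limit in (iii) is at most
$C(q^{-n}+\cD(u)/q)$.

To verify (ii), fix $y\in\rn$ and apply Lemma~\ref{phase} to the amplitudes
$\chi_i(X)e^{-2\pi iy\cdot X}$. It shows that
$$
e_{\omega,y}(\eta)=\omega^\alpha\hat u(\omega\eta+y)
-\widehat{\mu_\eta}(\omega\eta+y)
$$
tends to zero in measure on $E_q$. Moreover, for $\omega\geq1$,
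$$
\int_{E_q}|\omega^\alpha\hat u(\omega\eta+y)|^2\,d\eta
=\omega\int_{\omega E_q+y}|\hat u|^2\,d\zeta\leq C(u,q)\,(1+|y|)\,.
$$
Here we used Lemma~\ref{jump}(i) for $|y|\leq\omega/(2q)$, and Plancherel's
theorem otherwise.

On the set $E'=\{\eta\in E_q:\|\mu_\eta\|_{\ell^1}\leq\kappa\}$ the functions
$e_{\omega,y}$ are therefore bounded in $L^2$ by $C(1+|y|)^{1/2}$. Hence they tend
to zero in $L^1(E')$. We integrate against $(1+|y|)^{-M}$ and use dominated
convergence. This gives $\cE(s^{-1}u-\mu_\eta)(\omega\eta)\to0$ in $L^1(E')$, and
(ii) follows because $\kappa$ is arbitrary.

For $x\geq0$ and $t>0$, the integral of $r^{n-1}$ over
$\{r>0:r^{-\alpha}x>t\}$ equals $(x/t)^p/n$. In polar coordinates, \eqref{m}
therefore becomes
$$
m((t,\infty))=\frac{2^{-n-1}}{n}\Big(\frac{2^d}{2\pi t}\Big)^p
\int\|a_\theta\|_{(p)}^p\,d\theta
=c_d\,t^{-p}\int\|a_\theta\|_{(p)}^p\,d\theta\,,
$$
where we used $dp-n=-p/2$. This measure has no atoms, and \eqref{main} holds
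for $u$.

\emph{Step 2. Approximation.} Let $\ve>0$. Choose finitely many compact sets
$\Gamma_i'\subseteq\Gamma_i$ with
$\haus(\Gamma\setminus\bigcup\Gamma_i')<\ve$. Then choose
$\chi_i\in C_c^\infty(B)$ with disjoint supports, such that $0\leq\chi_i\leq1$,
$\chi_i=1$ on $\Gamma_i'$, and
$$
\sum_i\haus\big((\partial H_i\cap\supp\chi_i)\setminus\Gamma_i'\big)<\ve\,.
$$
Step 1 applies to $\sigma_\ve=\sum_i\phi\chi_i\one_{H_i}$, and
$$
\sigma-\sigma_\ve=\phi\Big(1-\sum_i\chi_i\Big)\one_\Omega
+\sum_i\phi\chi_i\,(\one_\Omega-\one_{H_i})\,.
$$
The measures $D\one_\Omega$ and $D\one_{H_i}$ agree on $\Gamma_i'$, and the terms
of the last sum have disjoint supports. So Lemma~\ref{jump}(ii) gives
$\cD(\sigma-\sigma_\ve)\leq C\ve$, with $C$ independent of $\ve$. By
Corollary~\ref{upper},
\begin{equation}\label{small}
\limsup_{s\to0}s^pN_\pm(s,\sigma-\sigma_\ve)\leq C\ve^{p/2}\,.
\end{equation}

The sums $a_\theta$ and $a_\theta^\ve=\sum_ia_\theta[\phi\chi_i,H_i]$ have the same
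atoms on $\bigcup\Gamma_i'$. Applying the area formula to the remaining atoms,
we get $\int\|a_\theta-a_\theta^\ve\|_{\ell^2}^2\,d\theta\leq C\ve$. By
\eqref{norms}, $\int\|a_\theta^\ve\|_{(p)}^p\,d\theta$ tends to
$\int\|a_\theta\|_{(p)}^p\,d\theta$ as $\ve\to0$.

Finally, for $0<t<1$, inequality \eqref{fan} gives
\begin{align*}
N_\pm(s,\sigma)&\leq N_\pm((1-t)s,\sigma_\ve)+N_\pm(ts,\sigma-\sigma_\ve)\,,\\
N_\pm(s,\sigma)&\geq N_\pm((1+t)s,\sigma_\ve)-N_\mp(ts,\sigma-\sigma_\ve)\,.
\end{align*}
We multiply by $s^p$ and let $s\to0$, then $\ve\to0$, and then $t\to0$. In view
of Step~1 and \eqref{small}, this proves \eqref{main}.
\end{proof}

\subsection{Convex Bodies}

The surface area measure of a convex body $\Omega$ is the image of
$\haus|_{\partial\Omega}$ under the outer normal. Let $f_\Omega$ be the density
of its absolutely continuous part. The affine surface area of $\Omega$ is
$\mathrm{as}(\Omega)=\int f_\Omega^{\,n/(n+1)}\,d\theta$, see~\cite[Ch.~10]{Sch}.

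\begin{cor}\label{convex}
Let $\sigma$ be the indicator function of an arbitrary convex body
$\Omega\subseteq\bR^{2d}$. Then
$$
\lim_{k\to\infty}k\,(\lambda_k^\pm)^p=\frac{c_d}{2\pi}\int_{S^{2d-1}}\int_0^{2\pi}
\big|f_\Omega(\theta)^{1/2}+e^{it}f_\Omega(-\theta)^{1/2}\big|^p\,dt\,d\theta\,.
$$
If $\Omega$ is centrally symmetric, the limit equals
$c_d\,\mathrm{as}(\Omega)\,\frac1{2\pi}\int_0^{2\pi}|1+e^{it}|^p\,dt$.
\end{cor}

\begin{proof}
By Sard's theorem, $\nu$ maps $\Gamma\cap\{K=0\}$ to a null set. The area formula
then shows that, for almost every $\theta$, $f_\Omega(\theta)$ is the sum of
$|K(X)|^{-1}$ over all $X\in\Gamma$ with $\nu(X)=\theta$ and $K(X)\neq0$. Almost
every $\theta$ is the outer normal at only one boundary point. Hence $a_\theta$
has at most two atoms, with masses of modulus $f_\Omega(\pm\theta)^{1/2}$. Now
use \eqref{two} and Theorem~\ref{curved}. For the last assertion recall that
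$p/2=n/(n+1)$.
\end{proof}

\rems\ 1. By the affine isoperimetric inequality~\cite{Sch}, among centrally
symmetric convex bodies of a given volume the limit is largest for ellipsoids.

2. The boundary of a bounded $C^2$ domain contains a point with $K\neq0$, for
instance a point farthest from the origin. So for its indicator function the
limit in \eqref{main} is always positive.

\subsection{Polytopes}

Now let $\Omega$ be a finite union of $n$-dimensional convex polytopes with
disjoint interiors. Then the limit in \eqref{main} is zero, and a different
scale is needed.

A \emph{flag} $\cV$ is a chain of subspaces
$V_1\subset\dots\subset V_n=\rn$ with $\dim V_k=k$. For each flag we fix an
orthonormal basis with $V_k=\mathrm{span}\,\{e_1,\dots,e_k\}$. A chain of faces
$\{v\}=F_0\subset F_1\subset\dots\subset F_n$ of one of the polytopes is
\emph{parallel} to $\cV$ if each $F_k$ is parallel to $V_k$. In that case the
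outer normal of $F_{k-1}$ within $F_k$ is $\epsilon_ke_k$ with $\epsilon_k=\pm1$.
We put
$$
b_\cV=\sum\epsilon_1\cdots\epsilon_n\,\phi(v)\,\delta_v\,,
$$
where the sum runs over all chains that are parallel to $\cV$. Only finitely
many flags are parallel to some chain, and sums over $\cV$ refer to these
flags.

\begin{tm}\label{polytope}
For such a set $\Omega\subseteq\bR^{2d}$ and $\sigma=\phi\one_\Omega$,
\begin{equation}\label{mainpol}
\lim_{k\to\infty}\frac{k\,\lambda_k^\pm}{(\log k)^{2d-1}}
=\frac{1}{2\,(2\pi^2)^d\,(2d-1)!\,(2d)!}\sum_\cV\|b_\cV\|_{(1)}\,.
\end{equation}
If $\Omega$ is a convex polytope or a planar polygon, the limit is positive
unless $\phi$ vanishes at every vertex.
\end{tm}

\begin{proof}
\emph{Step 1. The Fourier transform.} We use the familiar iteration of the
divergence theorem, cf.~\cite{BCT} and, for the expansion along flags,
\cite{LL}. For a face or a subspace $F$, let $\zeta_F$ be the orthogonal
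projection of $\zeta$ onto the subspace parallel to $F$. For a $k$-dimensional
face put $I_F(\psi)=\int_F\psi(X)e^{-2\pi i\zeta\cdot X}\,d\mathcal H^k(X)$. If
$\zeta_F\neq0$, then
\begin{equation}\label{div}
I_F(\psi)=\frac i{2\pi|\zeta_F|^2}\Big(\sum_G(\zeta_F\cdot\nu_{G})\,I_G(\psi)
-I_F(\zeta_F\cdot\nabla\psi)\Big)\,,
\end{equation}
where $G$ runs over the facets of $F$ and $\nu_G$ is the outer normal of $G$
within $F$.

For $|\zeta_F|\geq1$ we apply \eqref{div} $k$ times, each time to the last term.
By induction on $k$ this gives
\begin{equation}\label{face}
|I_F(\psi)|\leq C\sum_{F_0\subset\dots\subset F_k=F}\ \prod_{l=1}^k
(1+|\zeta_{F_l}|)^{-1}\,,
\end{equation}
where $C$ depends on finitely many derivatives of $\psi$. Indeed, the final
remainder is $O(|\zeta_F|^{-k})$, and $|\zeta_{F_l}|\leq|\zeta_F|$. For
$|\zeta_F|\leq1$ the bound \eqref{face} is trivial. Set
$$
w_\cV(\zeta)=\prod_{k=1}^n(1+|\zeta_{V_k}|)^{-1},\qquad w=\sum_\cV w_\cV\,.
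$$
Then $|\hat\sigma(\zeta+y)|\leq C(1+|y|)^nw(\zeta)$, and therefore
$\cE\sigma\leq Cw$.

Suppose that $|\zeta_F|\geq\kappa\geq1$ for all faces of positive dimension. We
use \eqref{div} once in each dimension and estimate its last term by
\eqref{face}. Writing $\nu_k$ for the outer normal of $F_{k-1}$ within $F_k$, we
obtain
\begin{equation}\label{brion}
\hat\sigma(\zeta)=\sum_{\{v\}=F_0\subset\dots\subset F_n}\phi(v)\,
e^{-2\pi i\zeta\cdot v}\prod_{k=1}^n
\frac{i\,\zeta_{F_k}\cdot\nu_k}{2\pi|\zeta_{F_k}|^2}
+O\big(w(\zeta)/\kappa\big)\,.
\end{equation}

Now fix $\cV$, put $\zeta_k=\zeta\cdot e_k$, and let $\zeta$ tend to infinity in
such a way that
\begin{equation}\label{regime}
|\zeta_1|\to\infty,\qquad|\zeta_{k+1}/\zeta_k|\to\infty\quad(1\leq k<n)\,.
\end{equation}
Then $|\zeta_{V_k}|\sim|\zeta_k|$. A $k$-dimensional subspace $V'\neq V_k$
contains a vector whose last nonzero coordinate has an index $l>k$. Hence
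$|\zeta_{V'}|\geq c|\zeta_l|$, and $|\zeta_{V'}|/|\zeta_k|\to\infty$. It follows
that $w_{\cV'}=o(w_\cV)$ for $\cV'\neq\cV$, and that we may let $\kappa\to\infty$
in \eqref{brion}. Thus, under \eqref{regime},
\begin{equation}\label{flagas}
\zeta_1\cdots\zeta_n\,\hat\sigma(\zeta)
=\Big(\frac i{2\pi}\Big)^n\,\widehat{b_\cV}(\zeta)+o(1)\,.
\end{equation}

\emph{Step 2. The parameters.} For $t\in\bR^{n-1}$ write
$t_n=1-t_1-\dots-t_{n-1}$, and let $\Delta=\{t:0<t_1<\dots<t_n\}$. This simplex
has volume $1/((n-1)!\,n!)$. Let $U$ be the disjoint union of copies of
$(0,\infty)\times\Delta$, one for each flag $\cV$ and each choice of signs
$\varsigma\in\{\pm1\}^n$. For $\eta=(\cV,\varsigma,r,t)$ set
$$
\Theta_s\eta=\sum_{k<n}\varsigma_ks^{-t_k}e_k+\varsigma_nrs^{-t_n}e_n,\qquad
\mu_\eta=\Big(\frac i{2\pi}\Big)^n\frac{\varsigma_1\cdots\varsigma_n}{r}\,b_\cV\,.
$$
The Jacobian of $\Theta_s$ has modulus $V(s)=s^{-1}|\log s|^{n-1}$. Let $E_q$ be
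defined by the conditions $4^{-q}\leq r\leq4^q$, $t_1\geq1/(2q)$, and
$t_{k+1}-t_k\geq1/(2q)$ for $k<n$.

For fixed $y$, the point $\zeta=\Theta_s\eta+y$ satisfies \eqref{regime} as
$s\to0$, uniformly for $\eta\in E_q$, and
$s\,\zeta_1\cdots\zeta_n\to\varsigma_1\cdots\varsigma_nr$. Since
$w_{\cV'}=o(w_\cV)$ at such points, the images of the parts of $E_q$ that belong
to different flags are disjoint for small $s$. So $\Theta_s$ is injective on
$E_q$.

Translation by $y$ changes the parameters $(r,t)$ by $o(1)$, and this gives
condition (i) of Theorem~\ref{transfer}. By \eqref{flagas},
$s^{-1}\hat\sigma-\widehat{\mu_\eta}$ tends to zero at $\Theta_s\eta+y$. At this
point it is also bounded by $C_q(1+|y|)^n$. So (ii) holds by dominated
convergence.

\emph{Step 3. The remaining frequencies.} Since $\cE\sigma\leq Cw$, it suffices
to verify (iii) with a single $w_\cV$ in place of $\cE\sigma$. Put
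$L=\log_2(1/s)$. For integers $0\leq l_1\leq\dots\leq l_n$ with sum $|l|$, the
set
$$
\{\zeta:2^{l_k}\leq1+|\zeta_{V_k}|<2^{l_k+1}\text{ for all }k\}
$$
has measure $O(2^{|l|})$, and $w_\cV\leq2^{-|l|}$ on it. It therefore contributes
$O(s^{-1}2^{-||l|-L|})$ to the integral of $\min\{1,s^{-2}w_\cV^2\}$.

There are $O((1+k)^{n-1})$ sequences with $|l|=k$. Among them, at most
$O((1+L/q)(1+k)^{n-2})$ have a small gap, by which we mean that one of
$l_1,l_2-l_1,\dots,l_n-l_{n-1}$ is at most $L/q$. The sequences that have a small
gap or satisfy $||l|-L|>q$ thus contribute at most
$$
C\big(q^{-1}+2^{-q/2}+o(1)\big)\,V(s)\,.
$$
For all other sequences we have $1+|\zeta_{V_k}|=(1+o(1))|\zeta_k|$. Their sets
are then contained in $\Theta_sE_q$, provided that $q>n$ and $s$ is small. This
proves (iii).

\emph{Step 4. The constant.} Integrating first over $r$ in \eqref{m}, we find
for $x>0$
$$
m((x,\infty))=2^{-n-1}\cdot2^n\,|\Delta|\;\frac{2^d}{(2\pi)^n\,x}
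\sum_\cV\|b_\cV\|_{(1)}\,.
$$
Hence $m$ has no atoms, and $m((1,\infty))$ is the right-hand side of
\eqref{mainpol}. By Theorem~\ref{transfer}, this is the limit of
$s|\log s|^{1-n}N_\pm(s,\sigma)$. Inverting the counting function gives
\eqref{mainpol}.

In a convex polytope, at most one chain that starts at a given vertex $v$ is
parallel to $\cV$. So some $b_\cV$ has the mass $\pm\phi(v)$ at $v$.

For a planar polygon we use a triangulation, whose interior edges cancel. If
the boundary is oriented positively, then up to a sign
\begin{equation}\label{edges}
b_\cV=\sum\big(\phi(v)\delta_v-\phi(v')\delta_{v'}\big)\,,
\end{equation}
where the sum runs over the sides from $v$ to $v'$ that are parallel to $V_1$.
Again each vertex $v$ carries the mass $\pm\phi(v)$ in some $b_\cV$. In both cases
positivity follows from~\eqref{norms}.
\end{proof}

\rems\ 1. For $d=1$ the factor in \eqref{mainpol} is $1/(8\pi^2)$. By
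\eqref{two} we have $\|\delta_v-\delta_{v'}\|_{(1)}=4/\pi$, so \eqref{edges}
yields \eqref{mgon}. For a sector with vertex $v$ and a compactly supported
$\phi$, which is the case treated in~\cite{DS}, the limit is
$|\phi(v)|/(4\pi^2)$.

2. Let $\sigma$ be the indicator function of the parallelogram spanned by $u$
and $v$, with area $a=[u,v]$. With $U_1=\rho(2u)$ and $U_2=\rho(2v)$, the limit in
\eqref{mainpol} is
$$
\frac1{4\pi^2}\,\tau\big(|1-U_1-U_2+e^{-4\pi ia}U_1U_2|\big),\qquad
U_1U_2=e^{8\pi ia}U_2U_1\,.
$$
It depends only on $a$ modulo $1/2$. For $a=1/2$ the trace equals $16/\pi^2$.
For $a=1/4$ it is the mean of $2\sqrt{1+\sin t_1\sin t_2}$ over the torus. This
mean is at least $7/4>16/\pi^2$, because $\sqrt{1+x}\geq1+x/2-x^2/2$ on $[-1,1]$.
By scaling, the leading term of $|\{|\hat\sigma|>s\}|$ does not depend on $a$.
Thus the constant in \eqref{mainpol} cannot be read off from the volume of the
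level sets of the dual symbol.

3. Two questions are not answered here. For $d\geq2$ there are sets with $K=0$
almost everywhere that are not polyhedral, such as cylinders. For them
Theorem~\ref{curved} gives only $\lambda_k^\pm=o(k^{-1/p})$. Theorem~\ref{transfer}
reduces the search for the true rate to a question about $\hat\sigma$.
Moreover, Corollary~\ref{upper} gives $\lambda_k^\pm=O(k^{-1/p})$ for every
bounded set of finite perimeter, but we do not know whether the limit in
\eqref{main} exists when the set is not admissible.

\end{document}
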